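\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\example}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{Counting Dependencies among Powers of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reznick proved that the $m$-th powers of $r$ pairwise non-proportional
polynomials are linearly dependent for at most $\binom{r-1}2$ positive
exponents $m$, and for fewer when the degrees are at most $r-3$. We prove this
by a short dimension count, with no Wronskian. The count also gives his
conjectured bound with multiplicities.
\end{abstract}

\maketitle

\section{Introduction and definitions}

We begin with two families whose powers satisfy the same number of linear
relations, at different exponents. The first is a form of an example of
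Desboves and Elkies (see \cite[Example 1]{Re}).

\example{Example 1}
For $1\le j\le 4$, let $z_j=i^j$ and
\begin{equation}\label{eq:ex}
f_j=1+\sqrt2\,z_jx-z_j^2x^2,\qquad \ell_j=y+\sqrt2\,z_jx .
\end{equation}
Write $f=1+\sqrt2\,x-x^2$, so that $f_j(x)=f(z_jx)$. There is no $x^3$ in $f$,
no $x^2$ in $f^2$, and no $x^3$ or $x^7$ in $f^5$. Hence
\begin{equation}\label{eq:exf}
\sum_j z_jf_j=\sum_j z_j^2f_j^2=\sum_j z_jf_j^5=0 .
\end{equation}
The powers of the linear forms also satisfy three relations:
\begin{equation}\label{eq:exl}
\sum_j z_j\ell_j=\sum_j z_j^2\ell_j=\sum_j z_j\ell_j^2=0 .
\end{equation}
We shall see that \eqref{eq:exl} can be read off from \eqref{eq:exf}, and
that no family has more relations in all than a family of binary linear forms
of the same size.

\medskip
By a \emph{family} we mean a set $F=\{f_1,\dots,f_r\}$ of $r\ge2$ non-zero,
pairwise non-proportional polynomials in $\C[x_1,\dots,x_n]$. They need not be
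homogeneous. Following \cite{Re}, put
\[
\delta_m(F)=r-\dim\Span(f_1^m,\dots,f_r^m),\qquad
T(F)=\{m\ge1:\delta_m(F)>0\}.
\]
Thus $\delta_m(F)$ counts the independent relations at the exponent $m$. The
set $T(F)$ is called the \emph{ticket} of $F$. We write $t_+=\max(t,0)$.

B.~Reznick proved in 2001 \cite[Theorem 1]{Re} that
$|T(F)|\le\binom{r-1}2$, with strict inequality when every $f_j$ has degree at
most $r-3$. He expands $f_j^m$ by the multinomial theorem in order to express a
Wronskian as a polynomial in $m$. He then finds its degree and leading
coefficient, locates its repeated factors, and counts its roots. He also
conjectured \cite[Conjecture 2]{Re} that
$\sum_{m\ge1}\delta_m(F)\le\binom{r-1}2$.

The bound on $|T(F)|$ reappears in the 2017 thesis of P.~Bisht
\cite[Theorem 6.2]{Bi}, which we know only through the account in \cite{Cr}.
S.~Sam and A.~Snowden showed in 2019 \cite{SS}, in any characteristic, that
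some positive $m\le r!$ lies outside the ticket. The size of the largest
element of $T(F)$ is a separate matter: a 1975 theorem of M.~Green \cite{Gr}
bounds it by $r(r-2)$.

The idea used here comes from web geometry. G.~Bol proved in 1932 \cite{Bo}
that $r$ functions $u_j$ of two variables, with pairwise independent
differentials, satisfy at most $\binom{r-1}2$ independent equations
$\sum_j\phi_j(u_j)=0$, the $\phi_j$ being taken modulo constants. The standard
proof filters these equations by order of vanishing and compares them with
relations among powers of linear forms; see \cite[Chapter 2]{PP}, or the version
in \cite{Pe}, which is credited there to Tr\'epreau. Equations among pure powers
arise for webs with a one-parameter symmetry, which were studied by D.~Mar\'in,
J.~V.~Pereira and L.~Pirio \cite{MPP}. Our contribution is to notice that
one extra variable turns a family into such a web, and to cut Bol's argument
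down to a list of independent polynomials. We have not seen the connection with
tickets made elsewhere. No result from any of these works is assumed below.

Section two contains the whole proof, followed by Reznick's sharper bound in
terms of the degree and a second look at Example 1. Section three gives two
further uses of the same count, and an open question.

\section{How many relations can there be?}

Rather than test one exponent at a time, we put the powers for all exponents
$m\le M$ into a single vector space, and exhibit many independent elements in it.

\begin{theorem}\label{thm:main}
For every family $F$ of $r$ polynomials of degree at most $d$,
\begin{equation}\label{eq:main}
|T(F)|\le\sum_{m\ge1}\delta_m(F)\le\binom{r-1}2 .
\end{equation}
Moreover, $|T(F)|<\binom{r-1}2$ whenever $d\le r-3$.
\end{theorem}

\begin{proof}
We first restrict to a general line. For $i\ne j$, the quotient $f_i/f_j$ is not
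constant, so its logarithmic gradient $\nabla f_i/f_i-\nabla f_j/f_j$ is not
identically zero. Hence, for general $a,b\in\C^n$, the numbers
$c_j=b\cdot\nabla f_j(a)/f_j(a)$ are defined and distinct. Replacing $f_j$ by
$f_j(a+xb)/f_j(a)$ raises no degree and lowers no $\delta_m$. It is therefore
enough to treat polynomials in one variable of the form
\begin{equation}\label{eq:normal}
f_j(x)=1+c_jx+\cdots,\qquad c_1,\dots,c_r\ \text{distinct}.
\end{equation}

Take a new variable $y$ and let $u_j=(1+y)f_j(x)$, so that
\[
(u_j-1)^m=(y+c_jx)^m+\text{terms of degree greater than } m .
\]
Then the polynomials
\begin{equation}\label{eq:list}
(u_j-1)^m,\qquad m\ge0,\quad 1\le j\le\min(m+1,r),
\end{equation}
are linearly independent. Indeed, let $m$ be the least exponent occurring in a
non-trivial relation among them. The terms of degree $m$ give a non-trivial
relation $\sum_j\lambda_j(y+c_jx)^m=0$ with at most $m+1$ summands. This says
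that $\sum_j\lambda_jc_j^k=0$ for $0\le k\le m$, which is impossible because
the Vandermonde matrix of distinct numbers is invertible.

Now fix $M\ge1$. By the binomial theorem, the polynomials \eqref{eq:list} with
$m\le M$ lie in $U_0+\dots+U_M$, where $U_m=\Span(u_1^m,\dots,u_r^m)$. Here
$\dim U_0=1$, and $\dim U_m=r-\delta_m(F)$ because $u_j^m=(1+y)^mf_j^m$. Hence
\[
1+\sum_{m=1}^M\min(m+1,r)\le 1+\sum_{m=1}^M\bigl(r-\delta_m(F)\bigr),
\]
and so
\begin{equation}\label{eq:partial}
\sum_{m=1}^M\delta_m(F)\le\sum_{m=1}^M(r-1-m)_+\le\binom{r-1}2 .
\end{equation}
Since $M$ is arbitrary and $\delta_m(F)\ge1$ for $m\in T(F)$, this proves
\eqref{eq:main}.

Finally, the polynomials \eqref{eq:normal} lie in a space of dimension $d+1$.
If $d\le r-3$, they have $\delta_1(F)\ge2$, and for them the first inequality in
\eqref{eq:main} is strict.
\end{proof}

The last step applies to every exponent. For a family \eqref{eq:normal}, the
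$f_j^m$ lie in a space of dimension $md+1$, so $\delta_m(F)-1\ge r-2-md$.
Subtracting these surpluses in \eqref{eq:main}, and recalling that restriction
to a line cannot shrink the ticket, we obtain for every family
\begin{equation}\label{eq:degree}
|T(F)|\le\binom{r-1}2-\sum_{m\ge1}(r-2-md)_+ .
\end{equation}
This is the refined estimate with which the proof in \cite{Re} ends.

The second inequality in \eqref{eq:main} is Reznick's Conjecture 2. (It can also
be extracted from his determinant by a further argument, comparing the corank of
the matrix with the multiplicity of a root.) A family of $r$ binary linear forms
has $\delta_m=(r-1-m)_+$, so this inequality is sharp for each $r$. In fact,
\eqref{eq:partial} shows that binary linear forms maximize every partial sum
$\delta_1+\dots+\delta_M$.

Two ingredients are shared with \cite{Re}: the choice of a general point, and the
Vandermonde matrix. The Wronskian and the multinomial expansion are gone. The
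exponent is never treated as a variable, so there is no polynomial in $m$ whose
degree, leading coefficient and multiple roots must be found. The price is that
the proof counts the exponents in $T(F)$ without producing a list of candidates
for them.

\example{Example 1 (Part Two)}
The relations \eqref{eq:exf} use up the allowance $\binom32=3$, so there are no
others, and the ticket is exactly $\{1,2,5\}$. To watch the proof at work, let
$g_j=(1+y)f_j-1$, whose linear part is the form $\ell_j$ of \eqref{eq:ex}.
Multiply the relations \eqref{eq:exf} by $1+y$, $(1+y)^2$ and $(1+y)^5$
respectively, and subtract five times the first from the third. Since
$\sum_jz_j=\sum_jz_j^2=0$, we get
\[
\sum_jz_jg_j=\sum_jz_j^2(2g_j+g_j^2)
=\sum_jz_j(10g_j^2+10g_j^3+5g_j^4+g_j^5)=0 .
\]
The terms of degree $1$, $1$ and $2$ give the three relations \eqref{eq:exl}. In
particular, the identity among fifth powers is accounted for by the dependence of
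four squares of binary linear forms.

\section{Generalizations and an open question}

The proof of Theorem \ref{thm:main} is valid over any field of characteristic
zero. Some such hypothesis is needed: in characteristic $p$, every power of $p$
lies in the ticket of $\{x,y,x+y\}$.

If the $f_j$ are sufficiently independent, it pays not to restrict to a line. The
count then gives the following bound, which is the one found by S.~S.~Chern
\cite{Ch} for webs in higher dimension (see \cite[Chapter 2]{PP}).

\begin{theorem}\label{thm:chern}
Let $2\le s\le r$, and suppose that any $s$ members of the family $F$ are
algebraically independent. Then
\[
\sum_{m\ge1}\delta_m(F)\le\sum_{m\ge1}\bigl(r-1-m(s-1)\bigr)_+ .
\]
\end{theorem}

\begin{proof}
By the Jacobian criterion, algebraically independent complex polynomials have
linearly independent gradients at a general point. After a translation, we may
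thus assume that any $s$ of the linear parts $\ell_j$ of the $f_j$ are linearly
independent.

For $m\ge1$, any set of at most $m(s-1)+1$ of the powers $\ell_j^m$ is then
independent. To see this, fix one index $j$ and divide the others into $m$
groups, possibly empty, of size at most $s-1$. For each group, choose a
directional derivative which kills its linear forms but not $\ell_j$. The product
of these $m$ derivatives sends $\ell_j^m$ to a non-zero constant, and the other
powers in the set to zero.

Taking terms of least degree as before, we find that the polynomials
\[
(f_j-f_j(0))^m,\qquad 0\le m\le M,\quad 1\le j\le\min(m(s-1)+1,r),
\]
are independent. They lie in the span of the $f_j^m$ with $0\le m\le M$, whose
dimension is at most $1+\sum_{m=1}^M(r-\delta_m(F))$. Compare the two counts and
let $M$ grow.
\end{proof}

The passage from \eqref{eq:normal} to \eqref{eq:main} works word for word for
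formal power series. In that setting the bound on the ticket itself is attained
for every $r$. The next example solves in power series a system which Reznick
\cite[(5.6)]{Re} proposed for polynomials.

\example{Example 2}
Let $r\ge3$ and $\zeta=e^{2\pi i/r}$. The roots of $t^r-xt-1=0$ are power series
\[
t_j(x)=\zeta^j\Bigl(1+\frac{\zeta^j}{r}\,x+\cdots\Bigr),\qquad 1\le j\le r,
\]
which have the form \eqref{eq:normal} after scaling. Their elementary symmetric
functions $e_1,\dots,e_{r-2}$ vanish, so $\sum_jt_j^m$ is a linear combination
of the products $e_{r-1}^\alpha e_r^\beta$ with $\alpha(r-1)+\beta r=m$. There is
no such product when $kr<m<(k+1)(r-1)$ for an integer $k$ with $0\le k\le r-3$.
This puts $\sum_{k=0}^{r-3}(r-2-k)=\binom{r-1}2$ exponents in the ticket. For
$r=4$ they are $1$, $2$ and $5$ once more.

\medskip
Any improvement of the bound on $|T(F)|$ must therefore use more about polynomials
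than their local form \eqref{eq:normal}. Is there a family of $r\ge5$ polynomials
with $|T(F)|=\binom{r-1}2$? By Theorem \ref{thm:main}, it would need a member of
degree at least $r-2$, and exactly one relation, up to a scalar, at each exponent
of its ticket.

\end{document}
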